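\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{dfn*}{Definition}

\title{Cayley Graphs with Logarithmic Clique Number \\ in Small Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph on $N$ vertices is called \emph{Ramsey} if its clique number and its independence number are $O(\log N)$. Alon conjectured that every finite group has a Ramsey Cayley graph. For $\F_2^n$ and $\F_3^n$ the best known bound on the two parameters is $O(\log N\log\log N)$. We remove the extra factor from the clique number while keeping this bound on the independence number, and we prove a multicolor version for all finite abelian groups. The conjecture itself remains open.
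\end{abstract}

\section{Introduction}\label{introsect}

A classical theorem of Erd\H{o}s says that almost every graph on $N$ vertices has no clique and no independent set of more than $2\log_2N$ vertices. It is natural to ask whether a graph can behave in this way and also be highly symmetric. Given a group $G$ and a symmetric subset $S$, the \emph{Cayley graph} joins $x$ to $y$ whenever $xy^{-1}\in S$. Alon conjectured that for some absolute constant $C$, every group of order $N$ has a Cayley graph whose clique number $\omega$ and independence number $\alpha$ are at most $C\log N$. See~\cite{cfpy} for the history of this problem, and~\cite{ao} for its connection to information theory.

The obvious candidate is a random set $S$. Green~\cite{green} and Green and Morris~\cite{gm} analyzed this choice in cyclic groups, in the setting of Cayley sum graphs. Conlon, Fox, Pham and Yepremyan~\cite{cfpy} proved that in every group it gives $\omega,\alpha=O(\log N\log\log N)$. They also established the conjecture for many abelian groups, including those of order coprime to $6$. To this end they choose $S$ so as to separate $z$ from $2z$, which forces every clique to have many differences.

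No such device is available in $\F_2^n$ or $\F_3^n$, where $2z$ is $0$ or $-z$. Moreover, the random choice really fails. Green~\cite{green} showed that a random Cayley graph of $\F_2^n$ has clique number of order $n\log n$, the large cliques being subspaces. Lowering the density is an expensive remedy. If $S$ has density $\delta$, then the expected number of $t$-dimensional subspaces that form cliques is about $2^{t(n-t)}\delta^{2^t-1}$. For $2^t\approx Cn$ this is huge unless $\delta\le n^{-\Omega(1/C)}$.

Our main result is that the subspaces can be eliminated from one of the two colors, at only a constant cost to the other. For every prime $p$ and every $\varepsilon>0$ we find Cayley graphs of $\F_p^n$ with
$$ \omega\le\varepsilon n \qquad\text{and}\qquad \alpha=O(n\log n) $$
(Corollary~\ref{two}). Thus the clique number is as conjectured, and the independence number has the order of the best known bound. This falls short of Alon's conjecture, since we do not know how to remove the factor $\log n$ from both sides at once.

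The construction extends to more colors. A \emph{symmetric coloring} of an abelian group is a coloring of its nonzero elements in which $z$ and $-z$ always agree, so that every color defines a Cayley graph. With $m$ colors, the excess factor is confined to a single color and is divided by $m$ (Theorem~\ref{main}). For comparison, the above count of subspaces suggests a division by only $\log m$ for a uniformly random coloring. We deduce that for $m\ge8$, every abelian group of order $N$ has a symmetric $m$-coloring all of whose monochromatic cliques have size $O(\log N+\frac1m\log N\log\log N)$ (Corollary~\ref{abelian}).

Section~\ref{diffsect} collects some additive tools. Section~\ref{hamsect} gives a simple explicit coloring with logarithmically many colors. The main construction appears in Section~\ref{polysect}, and its analysis is completed in Sections~\ref{ranksect} and~\ref{lastsect}. Table~\ref{tab} compares the colorings.

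\begin{table}[h]
\centering\renewcommand{\arraystretch}{1.6}
\begin{tabular}{l c c c}
\textbf{Coloring} & \textbf{Colors} & \textbf{All colors but one} & \textbf{Last color} \\
\hline\hline
\textbf{Random} (Green~\cite{green}) & $2$ & $\Theta(n\log n)$ & $\Theta(n\log n)$ \\
\hline
\textbf{Hamming} & $\lfloor\log_2n\rfloor+1$ & $\le n+2$ & $\le n+2$ \\
\hline
\textbf{Polynomial} & $2$ & $\le\varepsilon n$ & $O(n\log n)$ \\
& $m\le\log_2n$ & $\le\varepsilon n$ & $O(\frac1m n\log n)$ \\
\hline\hline
\end{tabular}
\caption{Clique numbers in colorings of $\F_2^n$}
\label{tab}
\end{table}

The general plan is to exclude cliques from all colors but one by linear algebra, and from the last color by counting. This follows Brada\v{c}'s lower bound for multicolor Ramsey numbers~\cite{bradac}, although his graphs are not Cayley graphs. Our linear algebra is that of Croot, Lev and Pach~\cite{clp}, applied locally to random polynomials of logarithmic degree. Random polynomials were studied as affine dispersers by Cohen and Tal~\cite{ct}, and as sumset extractors by Alrabiah, Goodman, Mosheiff and Ribeiro~\cite{agmr}. A constant factor in the entropy, which is usually harmless in that context, would be a polynomial loss for us. Most of our work goes into avoiding it.

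Notation: We write $\dim A$ for the affine dimension of $A$, and $tA$ for the $t$-fold sumset. The \emph{weight} $w(\gamma)$ of $\gamma\in\F_p^j$ is the sum of its coordinates, viewed as integers in $\{0,\dots,p-1\}$.

\section{Sets with Few Differences}\label{diffsect}

We rely on two results from additive combinatorics.

\begin{lemma}[Pl\"unnecke--Ruzsa, see Chapter 6 of~\cite{tv}]\label{pr}
If $A,B$ are finite nonempty subsets of an abelian group and $|A+B|\le K|A|$, then $|tB|\le K^t|A|$ for all $t\ge1$. In particular, $|A-A|\le K|A|$ implies $|tA|\le K^t|A|$.
\end{lemma}

\begin{thm}[Gowers, Green, Manners and Tao~\cite{ggmt1,ggmt2}]\label{pfr}
For every prime $p$ there is $C_0$ such that every nonempty $A\subseteq\F_p^n$ with $|A+A|\le K|A|$ is covered by at most $(2K)^{C_0}$ cosets of a subspace $H$ with $|H|\le|A|$.
\end{thm}

The next lemma shows that a random coloring takes care of all sets whose difference set is polynomially larger than themselves. A more general estimate appears in~\cite{cfpy}. We include a short proof, based on Green's idea~\cite{green} of first counting the possible systems of additive relations.

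\begin{lemma}\label{count}
For every $\eta>0$ there is $C_\eta$ such that the following holds for all large $k$ and all $M\ge k^{1+\eta}$. An abelian group $G$ of order $N$ has at most $k^{12k}N^{C_\eta M/k}$ subsets $A$ with $|A|=k$ and $|A-A|=M$.
\end{lemma}

\begin{proof}
Write $A=\{a_1,\dots,a_k\}$, and let $u_1,\dots,u_k$ be the standard basis of $\Z^k$. Let $\Lambda$ be the lattice generated by the \emph{relations} $u_g-u_h-u_i+u_j$ for which $a_g-a_h=a_i-a_j$. A maximal linearly independent set of relations generates a lattice of covolume at most $4^k$ in its real span. Adding a relation outside the current lattice at least halves the covolume, which never drops below $1$. Hence $3k$ relations generate $\Lambda$, and there are at most $k^{12k}$ choices for it.

Let $U=\Z^k/\Lambda$, and let $\rho$ be its minimum number of generators. The set $A$ is determined by one of at most $N^\rho$ homomorphisms $U\to G$. It therefore suffices to prove that $\rho\le4tM/k$, where $t=\lceil2/\eta\rceil$.

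Suppose otherwise. The images of the $u_i$ form a generating set $\bar A\subseteq U$ with $k$ elements and $M$ differences. For some prime $q$ the vector space $U/qU$ has dimension $\rho$, so some $e_1,\dots,e_\rho\in\bar A$ are linearly independent in it. Form a bipartite graph with left side $\bar A$ and right side $\bar A-\bar A$, joining $a$ to $a-e_i$ by an edge labeled $i$. It has $\rho k$ edges, and the labels at each vertex are distinct. Repeatedly delete left vertices of degree less than $\rho/2$ and right vertices of degree less than $2t$. At most $\rho k/2+2tM<\rho k$ edges are lost, so a nonempty graph remains.

From a surviving left vertex there start at least $(\rho/2-2t)^t$ walks of length $2t$ with distinct labels. By independence of the $e_i$, the endpoint of such a walk determines its set of labels. Consequently $k\ge(\rho/2-2t)^t/(2t)!$, which is false for large $k$ because $\rho>k^\eta$.
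\end{proof}

\section{Hamming Colorings}\label{hamsect}

If logarithmically many colors are allowed, then linear algebra alone does the job. Give a nonzero $z\in\F_p^n$ the color $j$ if its number of nonzero coordinates is an odd multiple of $2^j$. This is a symmetric coloring with $\lfloor\log_2n\rfloor+1$ colors. The following argument is a variant of the one that Graham, Rothschild and Straus~\cite{grs} used for points at odd distances.

\begin{prop}\label{ham}
Every monochromatic clique in this coloring has at most $(p-1)n+2$ vertices.
\end{prop}

\begin{proof}
Let $x_0,\dots,x_t$ be a clique of color $j$, with Hamming distances $d_{ab}$. Map $x$ to $\varphi(x)\in\{0,1\}^{pn}$ by replacing each coordinate with its indicator vector. The real vectors $v_a=\varphi(x_a)-\varphi(x_0)$, for $1\le a\le t$, lie in a space of dimension $(p-1)n$, and
$$ \langle v_a,v_b\rangle=d_{0a}+d_{0b}-d_{ab}. $$
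After division by $2^j$, their Gram matrix is even on the diagonal and odd elsewhere. Modulo $2$ it differs from the identity by a matrix of rank one. Hence $t-1\le(p-1)n$.
\end{proof}

The proof says nothing about unions of color classes, so for fewer colors we need another construction.

\section{Polynomial Colorings}\label{polysect}

The idea is easiest to see when $p=2$ and only subspaces are forbidden. The next proposition is not needed later, but it serves as a model. It is a lower bound on the multicolor vector space Ramsey numbers, for which see~\cite{bk}.

\begin{prop}\label{sub}
If $nt\le(m-1)(2^t-2)$, then the nonzero vectors of $\F_2^n$ have an $m$-coloring with no monochromatic $t$-dimensional subspace.
\end{prop}

\begin{proof}
Choose $Q_1,\dots,Q_{m-1}$ independently and uniformly among the polynomials of degree less than $t$ that vanish at $0$. Color $z$ by the least $i$ with $Q_i(z)=1$, or by $m$ if there is none. Let $W$ be a $t$-dimensional subspace. Each $Q_i$ sums to zero over $W$, so it cannot equal $1$ at all the $2^t-1$ nonzero vectors. Its restriction to $W$ is uniform in a space of dimension $2^t-2$, so $W$ has color $m$ with probability $2^{-(m-1)(2^t-2)}$. There are fewer than $2^{nt}$ choices of $W$.
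\end{proof}

To deal with arbitrary cliques we lower the degree and thin out the colors. From now on $p$ is a fixed prime, $0<\varepsilon\le1$ is fixed, $n$ is large and $2\le m\le n$. Logarithms are to base $p$, and we put
$$ V=\F_p^n,\qquad d=\log n,\qquad r=\left\lfloor\tfrac34(p-1)d\right\rfloor,\qquad s=\lfloor d/20\rfloor. $$
By Hoeffding's inequality there is $c=c(p)>0$ such that for $j\le3d$, a uniform $\gamma\in\F_p^j$ satisfies
\begin{equation}\label{hoeff}
\Pr\left[\,\left|w(\gamma)-\tfrac12(p-1)j\right|>s/2\,\right]\le n^{-c}.
\end{equation}

Let $\mathcal P_t$ be the space of functions $V\to\F_p$ given by polynomials of degree at most $t$, and let
$$ \mathcal Q=\{Q\in\mathcal P_{r+2}\;|\;Q(0)=0 \text{ and } Q(-z)=Q(z)\text{ for all }z\}. $$

\begin{dfn*}[Polynomial Coloring]
Let $\delta>0$. For each $i<m$ choose $Q_i\in\mathcal Q$ uniformly, and declare every pair $\{z,-z\}$ with $z\ne0$ to be \emph{$i$-active} with probability $\delta$. All these choices are independent. The color of $z\neq0$ is the least $i$ for which $Q_i(z)=1$ and $\{z,-z\}$ is $i$-active. If there is no such $i$, then the color is $m$.
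\end{dfn*}

The polynomials force the growth that is obtained in~\cite{cfpy} from the map $z\mapsto2z$.

\begin{lemma}\label{growth}
There is $\eta=\eta(p)>0$ with the following property. Let $Q\in\mathcal Q$, and let $A\subseteq V$ be a set of size $k=\lceil\varepsilon n\rceil$ with $Q(x-y)=1$ for all distinct $x,y\in A$. Then $|A-A|\ge k^{1+\eta}$.
\end{lemma}

\begin{proof}
Let $|A-A|=Kk$. By Lemma~\ref{pr} and Theorem~\ref{pfr}, after translating $A$ there is a subspace $H$ of dimension at most $j=\lfloor\log k\rfloor$ such that $|A\cap H|\ge k/(2K^2)^{C_0}$.

We bound the rank of the matrix $(1-Q(x-y))_{x,y\in H}$ as in~\cite{clp,eg}. In coordinates on $H$, its entry is a polynomial of degree at most $r+2$ with all exponents below $p$. Every monomial has degree at most $r/2+1$ either in $x$ or in $y$. Collecting terms according to this factor shows that the rank is at most
$$ 2\,\#\{\gamma\in\F_p^j\;|\;w(\gamma)\le r/2+1\}\;\le\;2kn^{-c}. $$
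Here we used~\eqref{hoeff} and $j=d+O(1)$. On the other hand, the submatrix indexed by $A\cap H$ is the identity. Hence $(2K^2)^{C_0}\ge n^c/2$, and the claim follows since $k\le n$.
\end{proof}

\begin{prop}\label{first}
There is $\delta=\delta(p,\varepsilon)>0$ such that with probability $1-o(1)$, none of the first $m-1$ colors contains a clique of size $\lceil\varepsilon n\rceil$.
\end{prop}

\begin{proof}
Put $k=\lceil\varepsilon n\rceil$. By Lemma~\ref{growth}, such a clique has $M\ge k^{1+\eta}$ differences. By Lemma~\ref{count} there are at most $e^{C'M}$ sets of size $k$ with $M$ differences, where $C'=C'(p,\varepsilon)\ge1$. The nonzero differences of each are all $i$-active with probability at most $\delta^{(M-1)/2}$. For $\delta=e^{-4C'}$, the sum over $i$ and $M$ tends to zero.
\end{proof}

We fix this value of $\delta$ from now on.

\section{Ranks of Sumsets}\label{ranksect}

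The last color is more delicate. It contains all common zeros of the $Q_i$, so the thinning is of no help, and we must use the randomness of the polynomials themselves. Their degree is too low for their values on a sumset to be independent. We shall see that sumsets with many dependencies are correspondingly rare.

For $B\subseteq V$, let $h_t(B)$ be the dimension of the restriction of $\mathcal P_t$ to $B$, with $h_t(B)=0$ for $t<0$. Equivalently, $h_t(B)$ is the rank of the evaluation functionals at the points of $B$. It is monotone in $t$ and in $B$, and invariant under translations. All constants in this section depend only on $p$.

The first two lemmas are convenient forms of known bounds on Hilbert functions. Compare~\cite{ks,bhl,nw}.

\begin{lemma}\label{split}
If $\pi:V\to\F_p^j$ is an affine map, then
$$ h_t(B)\;\ge\;\sum_{\gamma\in\F_p^j}h_{t-w(\gamma)}\left(B\cap\pi^{-1}(\gamma)\right). $$
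In particular, for nonempty $X,Y\subseteq V$,
\begin{equation}\label{step}
h_t(X+Y)\;\ge\;(\dim X-\dim Y)\,h_{t-1}(Y).
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $g_\gamma=\prod_{i=1}^j\prod_{0\le u<\gamma_i}(\pi_i-u)$ has degree at most $w(\gamma)$. It is a nonzero constant on the fiber of $\gamma$, and it vanishes on the fiber of $\gamma'$ unless $\gamma'\ge\gamma$ coordinate-wise. For each $\gamma$, multiply $g_\gamma$ by a maximal family of polynomials of degree at most $t-w(\gamma)$ that are independent on $B\cap\pi^{-1}(\gamma)$. The products form a block triangular system, so they are independent on $B$.

For~\eqref{step}, assume that $j=\dim X-\dim Y>0$, and let $W$ be the linear span of $Y-Y$. Choose $x_0,\dots,x_j\in X$ affinely independent modulo $W$. Some affine map to $\F_p^j$ sends the sets $x_1+Y,\dots,x_j+Y$ to the $j$ unit vectors. Apply the first part to this map.
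\end{proof}

Recall that a uniformly random affine map takes uniform and pairwise independent values.

\begin{lemma}\label{hash}$ $
\begin{enumerate}
\item If $1\le|B|\le n^2$, then there is an affine map $\pi:V\to\F_p^j$ with $p^j\le10p|B|$ that takes on $B$ at least $|B|/2$ distinct values of weight at most $\frac12(p-1)\log|B|+s$. Consequently $h_t(B)\ge|B|/2$ whenever $t\ge\frac12(p-1)\log|B|+s$.
\item There is a constant $C_1$ such that $h_s(Z)\ge n^3$ whenever $|Z|\ge n^{C_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, take $j=\lceil\log(10|B|)\rceil$ and a random $\pi$. A given point of $B$ shares its value with another one with probability at most $1/10$. By~\eqref{hoeff}, its value exceeds the stated weight with probability $o(1)$. Hence for some $\pi$ at least half of the points do neither. The bound on $h_t$ follows from Lemma~\ref{split}.

For the second part, take $C_1=p^{100}$, $j=\lfloor\log(|Z|/2)\rfloor$ and a random $\pi$. By Chebyshev's inequality, each fiber meets $Z$ with probability at least $1/2$. There are at least $\binom js\ge(j/s)^s\ge n^4$ vectors of weight at most $s$, so for some $\pi$ at least $n^4/2$ of them are attained on $Z$. Apply Lemma~\ref{split} again.
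\end{proof}

By our choice of $r$, the first part gives
\begin{equation}\label{half}
h_r(B)\ge|B|/2\qquad\text{whenever }|B|\le n^{1.1}.
\end{equation}
In the rest of this section $k$ is an integer with $n/d\le k\le nd^2$. The \emph{rank} of a pair $(X,Y)$ of $k$-element subsets of $V$ is $R=h_r(X+Y)$. Note that $R\ge k/2$ by~\eqref{half}. We next prove a Freiman-type bound, in which the rank takes the place of the size of the sumset.

\begin{lemma}\label{dim}
If $(X,Y)$ has rank $R$, then $X\cup Y$ lies in a linear subspace of dimension at most $C_2Rd/k$.
\end{lemma}

\begin{proof}
We pass from $X$ to a single point through a sequence of shrinking random sets, and bound the loss of dimension in each step by~\eqref{step}.

Let $j=\lceil\log(10k)\rceil=d+O(\log d)$. Let $\pi:V\to\F_p^j$ be a random affine map, and let $\pi^{(i)}$ consist of its first $i$ coordinates. For $0\le i\le j$, put $Z_i=X$ if $i$ is even and $Z_i=Y$ if $i$ is odd. Choose $z_i\in Z_i$ uniformly and independently, and define
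$$ S_i=\{z\in Z_i\;|\;\pi^{(i)}(z)=\pi^{(i)}(z_i)\}. $$
Thus $S_0=X$. For $i<j$, the set $S_i+S_{i+1}\subseteq X+Y$ lies in the fiber of $\pi^{(i)}$ over $\gamma_i=\pi^{(i)}(z_i+z_{i+1})$. Put
$$ T_i=\frac{h_{r-w(\gamma_i)}(S_i+S_{i+1})}{|S_{i+1}|}. $$
Condition on $\pi$ and $z_i$. Each nonempty fiber $S$ of $\pi^{(i+1)}$ in $Z_{i+1}$ is chosen as $S_{i+1}$ with probability $|S|/k$, and at most $p$ of these fibers yield the same $\gamma_i$. Lemma~\ref{split}, applied to $X+Y$ and $\pi^{(i)}$, therefore gives $\E T_i\le pR/k$.

Consider the following four events.
\begin{enumerate}
\item $\sum_iT_i\le3jpR/k$. This fails with probability at most $1/3$.
\item $|S_j|=1$. This fails with probability at most $kp^{-j}\le1/10$.
\item $w(\gamma_i)\le\frac12(p-1)i+s/2$ for all $i$. This fails with probability $o(1)$, by~\eqref{hoeff}.
\item $|S_i|\le d^2p^{j-i}$ for all $i$. Since $\E|S_i|\le1+kp^{-i}\le2p^{j-i}$, this fails with probability $O(1/d)$.
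\end{enumerate}
Fix an outcome in which all four hold. By the last two,
$$ w(\gamma_i)+1+\tfrac12(p-1)\log|S_{i+1}|+s\;\le\;\tfrac12(p-1)d+\tfrac32s+O(\log d)\;\le\;r. $$
Hence $h_{r-w(\gamma_i)-1}(S_{i+1})\ge|S_{i+1}|/2$ by Lemma~\ref{hash}, and~\eqref{step} yields $\dim S_i-\dim S_{i+1}\le2T_i$. Summing over $i$ we get $\dim X\le6jpR/k$. The same bound holds for $Y$. The linear span of $X\cup Y$ has dimension at most $\dim X+\dim Y+2$, and $R\ge k/2$.
\end{proof}

The other ingredient is that a vertex which adds little to the rank has few possible locations.

\begin{lemma}\label{few}
Let $B,Y\subseteq V$ with $|B|\le k^2$ and $1\le|Y|\le k$. Fewer than $n^{C_1+2}$ vectors $x\in V$ satisfy
$$ h_r(B\cup(x+Y))\le h_r(B)+|Y|/4. $$
\end{lemma}

\begin{proof}
Take the map $\pi$ that Lemma~\ref{hash} provides for $Y$. It has at most $n^2$ fibers, and it takes on $Y$ at least $|Y|/2$ values of weight at most $r-s$. If the claim fails, then at least $n^{C_1}$ of the vectors in question lie in one fiber. By the second part of Lemma~\ref{hash}, they include a set $Z$ with $|Z|=h_s(Z)=n^3$.

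Fix $z_0\in Z$. The affine map $v\mapsto\pi(v-z_0)$ has the constant value $\pi(y)$ on each translate $Z+y$. Hence $h_r(Z+Y)\ge n^3|Y|/2$ by Lemma~\ref{split}. However, for every $z\in Z$ the evaluations at $z+Y$ have rank at most $|Y|/4$ modulo the evaluations at $B$. Thus $h_r(Z+Y)\le k^2+n^3|Y|/4$, a contradiction.
\end{proof}

We can now count pairs by their rank.

\begin{prop}\label{pairs}
Let $\theta=nd/k$. The number of pairs of rank $R$ is at most
$$ \exp\left(C_3\left((\theta+\sqrt\theta)R+kd\right)\right). $$
If $R\le kd^2$, then it is also at most
$$ \exp\left(C_3\left(\theta R+k\ln(4R/k)\right)\right). $$
\end{prop}

\begin{proof}
Put $\rho=\min\{n,\lfloor C_2Rd/k\rfloor\}$, and note that $\rho^2\le n\rho\le C_2\theta R$. By Lemma~\ref{dim}, the set $X\cup Y$ lies in one of at most $p^{n\rho}$ subspaces $U$ of dimension $\rho$. Fix $U$.

For the first bound, reveal the elements in an alternating order $x_1,y_1,x_2,y_2,\dots$, and follow the value of $h_r$ on the sumset revealed so far. In step $t$ the new vertex is added to $\lfloor t/2\rfloor$ known vertices of the other side. Call this step \emph{tight} if $t\ge2$ and the value grows by at most $\lfloor t/2\rfloor/4$. By Lemma~\ref{few}, a tight step can be made in at most $n^{C_1+2}$ ways. If $f$ steps are not tight, then
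$$ R\;\ge\;\tfrac14\sum_{t\le f}\lfloor t/2\rfloor\;\ge\;(f^2-1)/16, $$
so $f\le5\sqrt R$. Summing over the possible sets of tight steps, we find at most
$$ p^{n\rho}\cdot2^{2k}\cdot p^{5\rho\sqrt R}\cdot n^{2k(C_1+2)} $$
pairs, as required.

Now let $R\le kd^2$. Then $|X+Y|\le2R$, since a subset of size $2R+1$ would contradict~\eqref{half}. Put $K=2R/k$, so that $1\le K\le2d^2$. Lemma~\ref{pr} gives $|X+X|\le K^2k$. By Theorem~\ref{pfr}, the set $X$ is covered by at most $J=(2K^2)^{C_0}$ cosets of a subspace of size at most $k$. After intersecting with $U$, we may assume that the subspace and the cosets lie in $U$. Both $\rho$ and $J$ are $d^{O(1)}$, so there are $\exp(d^{O(1)})=e^{o(k)}$ such covers. Each contains at most $(eJ)^k$ sets of size $k$. The same applies to $Y$, and the second bound follows.
\end{proof}

\section{The Last Color}\label{lastsect}

Call a set \emph{one-sided} if it lies in a hyperplane $\{\ell=1\}$ for some linear form $\ell$. On such sets the two conditions that define $\mathcal Q$ cost nothing.

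\begin{lemma}\label{prob}
Let $b=\delta/p$. A one-sided set $B$ is entirely of color $m$ with probability at most $\exp(-b(m-1)h_r(B))$.
\end{lemma}

\begin{proof}
Given a polynomial of degree at most $r$, multiply each homogeneous component by $\ell$ or $\ell^2$, so that its degree becomes even and positive. The result belongs to $\mathcal Q$ and has the same values on $B$. Hence there are $h_r(B)$ points of $B$ at which the values of each $Q_i$ are uniform and independent. Distinct points of $B$ give distinct pairs $\{z,-z\}$. Therefore each of these points has color $m$ with probability $(1-b)^{m-1}$, independently of the others.
\end{proof}

\begin{prop}\label{last}
There is $L=L(p,\varepsilon)$ such that with probability $1-o(1)$, every clique of color $m$ has at most $p^2k$ vertices, where
$$ k=\left\lceil\max\left\{\frac{\varepsilon n}{2p^2},\;\frac{Lnd}{m-1}\right\}\right\rceil. $$
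\end{prop}

\begin{proof}
Suppose that $A$ is a larger clique. By averaging, some linear form $\ell$ satisfies $\ell(x-y)=1$ for at least $|A|(|A|-1)/p$ ordered pairs from $A$. Let $A_u=A\cap\{\ell=u\}$. Then $|A_{u+1}||A_u|\ge|A|(|A|-1)/p^2$ for some $u$, and both factors are at least $k$. Choose $k$-sets $X\subseteq A_{u+1}$ and $Y\subseteq-A_u$. Their sumset is one-sided and entirely of color $m$. It suffices to show that such a pair is unlikely to exist.

Choose $K_0\ge1$ so that $C_3\ln(4x)\le bx/4$ for all $x\ge K_0$, and then choose $L$ sufficiently large. For large $n$ we have $n/d\le k\le nd^2$, so Section~\ref{ranksect} applies, with
$$ \theta\le(m-1)/L\qquad\text{and}\qquad\sqrt\theta\le(m-1)/\sqrt L. $$
There are two cases, according to the rank $R$ of the pair.

\begin{enumerate}
\item
Suppose that $R\ge K_0k$. Use the first bound of Proposition~\ref{pairs} if $R>kd^2$, and the second one otherwise. Either way there are at most $\exp(b(m-1)R/2)$ pairs of rank $R$. By Lemma~\ref{prob}, the total probability in this case is at most
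$$ \sum_{R\ge K_0k}\exp(-b(m-1)R/2)=o(1). $$

\item
Suppose that $R<K_0k$. Here we pass to smaller sets. Form $X'\subseteq X$ and $Y'\subseteq Y$ by keeping each element of each side independently with probability $k^{-1/2}$. The representations of a given sum form a matching of size at most $k$ between the sides. Thus each of the $k^2$ pairs $(x,y)$ is the only surviving representation of its sum with probability at least $\frac1k(1-\frac1k)^{k-1}$, and so $\E|X'+Y'|\ge k/e$. The probability that $X'$ or $Y'$ has more than $2\sqrt k$ elements is $e^{-\Omega(\sqrt k)}$. Hence there is a choice with
$$ |X'|,|Y'|\le2\sqrt k\qquad\text{and}\qquad|X'+Y'|\ge k/3. $$
By~\eqref{half} we have $h_r(X'+Y')\ge k/6$. By Lemma~\ref{dim}, both sets lie in a subspace of dimension at most $C_2K_0d$. Choosing the subspace and then the elements, we see that there are at most $\exp(O(K_0nd))=\exp(O(K_0(m-1)k/L))$ such pairs $(X',Y')$. If $X'+Y'$ is one-sided, then it is entirely of color $m$ with probability at most $\exp(-b(m-1)k/6)$. For large $L$ the total is again $o(1)$. \qedhere
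\end{enumerate}
\end{proof}

Propositions~\ref{first} and~\ref{last} together give the following.

\begin{thm}\label{main}
For every prime $p$ and every $0<\varepsilon\le1$ there are $C$ and $n_0$ such that for all $n\ge n_0$ and $2\le m\le n$, the group $\F_p^n$ has a symmetric $m$-coloring in which the first $m-1$ colors have clique number at most $\varepsilon n$, and the last color has clique number at most
$$ \max\left\{\varepsilon n,\;\frac{Cn\log n}{m}\right\}. $$
\end{thm}

For $m=2$, the Cayley graph of the first color is the graph promised in the introduction.

\begin{cor}\label{two}
For every prime $p$ and every $\varepsilon>0$ there is $C$ such that for all large $n$, the group $\F_p^n$ has a Cayley graph with clique number at most $\varepsilon n$ and independence number at most $Cn\log n$.
\end{cor}

Finally, we combine the cases $p=2$ and $p=3$ with the dilation argument of~\cite{cfpy}.

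\begin{cor}\label{abelian}
For $m\ge8$, every abelian group $G$ of large order $N$ has a symmetric $m$-coloring in which all monochromatic cliques have size
$$ O\left(\log N+\frac{\log N\log\log N}{m}\right), $$
with an absolute implied constant.
\end{cor}

\begin{proof}
For $p=2,3$, the subgroup $G_p=\{z\;|\;pz=0\}$ is a vector space of dimension $O(\log N)$. Color the nonzero elements of each with at most $m-6$ colors, using Theorem~\ref{main} with $\varepsilon=1$, or arbitrarily if the dimension is below $n_0$. The two subgroups may share their colors. Indeed, the sum of nonzero elements of $G_2$ and $G_3$ lies in neither, so a clique with all differences in $G_2\cup G_3$ lies in a coset of one of them. These colors thus obey the required bound.

For $z\notin G_2\cup G_3$ we have $2z\notin\{0,z,-z\}$. On the pairs $\{z,-z\}$ of such elements, doubling defines a loopless digraph with out-degrees at most one. Its underlying graph is $3$-colorable, so the pairs fall into three classes, none of which contains both some $z$ and $2z$. Split each class into two colors uniformly at random.

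Let $A$ be a set of size $k=\lceil C\log N\rceil$ whose nonzero differences lie in one class. If $a+2x=a'+2x'$ with $a,x,a',x'\in A$, then $a-a'=2(x'-x)$, which forces $x=x'$. Hence $|3A|\ge k^2$, and Lemma~\ref{pr} gives $|A-A|\ge k^{4/3}$. By Lemma~\ref{count}, the expected number of $k$-cliques in these six colors is at most
$$ \sum_{M\ge k^{4/3}}6\,k^{12k}N^{C_{1/3}M/k}\,2^{-(M-1)/2}, $$
which tends to zero when $C$ is a large enough constant.
\end{proof}

\end{document}
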